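\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[twr]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\CP{\mathcal{P}}
\newcommand\CD{\mathcal{D}}
\newcommand\dbm{d_{BM}}
\newcommand\cemph[1]{\emph{\color{red}#1}}

\begin{document}

\title{Sharp Stability for the Maximal Banach-Mazur Distance to the Euclidean Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
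By John's theorem, a symmetric convex body in $\mathbb{R}^n$ is within Banach-Mazur distance $\sqrt n$ of the Euclidean ball. We study the bodies whose distance is at least $\sqrt n-\varepsilon$. For $n=2$, Grundbacher and Kobos showed that they are within $1+5\sqrt2\,\varepsilon$ of the parallelogram. We determine the exact bound for every $\varepsilon$. In particular, the best linear constant is $2\sqrt2$, and the smallest radius for which the balls around the disc and the parallelogram cover the planar symmetric Banach-Mazur compactum is $1.2715\ldots$. For $n=3$, we prove that such bodies are within $1+4\sqrt3\,\varepsilon+O(\varepsilon^2)$ of the cube or the cross-polytope, and that $4\sqrt3$ is optimal. For $n=4$, we classify the bodies at the maximal distance. Finally, we show that in every dimension the set of maximizers is stable with the optimal, linear, order.
\end{abstract}

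\section{Introduction}

All convex bodies in this paper are compact, have non-empty interior, and are \cemph{symmetric} about the origin. The \cemph{Banach-Mazur distance} of two such bodies $K,L\subseteq\R^n$ is
$$\dbm(K,L)=\min\{\rho\geq1 : T(L)\subseteq K\subseteq\rho T(L)\text{ for some } T\in GL(n)\}.$$
It does not change when both bodies are replaced by their \cemph{polars} $K^\circ$ and $L^\circ$. We write $\B^n$ for the \cemph{Euclidean unit ball}, $\CP^n=[-1,1]^n$ for the \cemph{cube}, and $\CC^n=(\CP^n)^\circ$ for the \cemph{cross-polytope}.

John \cite{john} proved that $\dbm(K,\B^n)\leq\sqrt n$. Let us call $K$ a \cemph{maximizer} if equality holds. Two questions arise: what are the maximizers, and how close to a maximizer is a body for which equality almost holds? We refer to \cite{survey} for a recent survey of the area.

The only planar maximizer is the parallelogram, as shown by John \cite{johninert} and Behrend \cite{behrend}. Grundbacher and Kobos \cite{gk} proved that $\CP^3$ and $\CC^3$ are the only maximizers in $\R^3$ up to linear maps. Their tool was a description of distance ellipsoids originating with Ader \cite{ader}, which they later carried over to non-symmetric bodies \cite{gk2}. For $n\geq4$ there are infinitely many non-equivalent maximizers (see \cite{leichtweiss} and \cite[Remark~2.5]{gk}). All Hanner polytopes are among them \cite{gk3}, and a necessary condition was found by Milman and Wolfson \cite{milmanwolfson}.

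Concerning the second question, \cite[Theorem~1.3]{gk} states that $\dbm(K,\B^2)\geq\sqrt2-\varepsilon$ implies $\dbm(K,\CP^2)<1+5\sqrt2\,\varepsilon$. The best constant was thereby located between $1/\sqrt2$ and $5\sqrt2$, and the three-dimensional case was raised as a problem. Brandenberg, Gonz\'alez Merino, and Grundbacher \cite{bgg} recently obtained linear stability in the analogous problem without symmetry, where the simplex is the only extremal body. They point to the lack of a clear description of the maximizers for $n\geq4$ as an obstacle in the symmetric case.

Our main result solves the planar problem exactly. Define a continuous non-increasing function $F\colon[1,\sqrt2]\to[1,\frac32]$ by $F(d)=\frac32$ for $d\leq\frac2{\sqrt3}$, by $F(\sqrt2)=1$, and by
\begin{equation}
\label{eq:F}
F(d)=1+\frac{2k}{k^3+2k^2+1},\qquad\text{where}\quad k=\sqrt{\frac{2(d^2-1)}{2-d^2}},
\end{equation}
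for $\frac2{\sqrt3}\leq d<\sqrt2$. The last range corresponds to $k\in[1,\infty)$.

\begin{twr}
\label{thm:2d}
For every $d\in[1,\sqrt2]$ we have
$$\max\{\dbm(K,\CP^2) : K\subseteq\R^2,\ \dbm(K,\B^2)\geq d\}=F(d).$$
For $d$ and $k$ as in \eqref{eq:F}, the maximum is attained by the hexagon
$$H_k=\conv\left\{\pm\left(1,\frac{k-1}{k+1}\right),\ \pm\left(\frac{k^2-1}{k^2+1},1\right),\ \pm(-1,1)\right\}.$$
In particular, if $\dbm(K,\B^2)\geq\sqrt2-\varepsilon$ for some $\varepsilon>0$, then
$$\dbm(K,\CP^2)<1+2\sqrt2\,\varepsilon,$$
and the constant $2\sqrt2$ is best possible.
\end{twr}

The constant part of $F$ is classical: $\dbm(K,\CP^2)\leq\frac32$ always holds, with equality for the affine-regular hexagon $H_1$ (see \cite{asplund,stromquist,lassak}). The theorem also determines the smallest radius for which the two balls centered at $\B^2$ and $\CP^2$ cover the symmetric Banach-Mazur compactum. In \cite[Section~3]{gk} this radius was placed between $1.189$ and $1.363$. It equals $1.2715\ldots$ (Corollary~\ref{cor:cover}).

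Our second result answers the three-dimensional question from \cite{gk}, with the optimal leading coefficient.

\begin{twr}
\label{thm:3d}
Let $K\subseteq\R^3$ be a symmetric convex body with $\dbm(K,\B^3)=d=\sqrt3-\varepsilon$. If $d>\frac53$, then
$$\min\{\dbm(K,\CP^3),\dbm(K,\CC^3)\}\leq2-\sqrt{\frac{9d^2-25}{d^2-1}}=1+4\sqrt3\,\varepsilon+O(\varepsilon^2),$$
and the coefficient $4\sqrt3$ cannot be lowered. For all $d$, the minimum is at most $1+29\varepsilon$.
\end{twr}

In view of the planar case, one might expect the bound $1+4\sqrt3\,\varepsilon$ to hold for all $\varepsilon$. Example~\ref{ex:selfpolar} shows that it does not.

Next, we extend the classification of maximizers to dimension four. Let $\CD$ be the convex hull of the eight vertices of $\CP^4$ that have an even number of negative coordinates. It is a regular cross-polytope.

\begin{twr}
\label{thm:4d}
A symmetric convex body $K\subseteq\R^4$ satisfies $\dbm(K,\B^4)=2$ if and only if it is a linear image of
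\begin{enumerate}[(i)]
\item a symmetric convex body $L$ with $\CD\subseteq L\subseteq\CP^4$, or
\item the prism $\CC^3\times[-1,1]$ or its polar.
\end{enumerate}
\end{twr}

The new point here is that the list is complete. We have no explicit list for $n\geq5$, but stability can be proved without one.

\begin{twr}
\label{thm:nd}
For every $n\geq2$ there is a constant $c_n$ with the following property. If $K\subseteq\R^n$ is a symmetric convex body with $\dbm(K,\B^n)\geq\sqrt n-\varepsilon$, then some maximizer $L\subseteq\R^n$ satisfies
$$\dbm(K,L)\leq1+c_n\varepsilon.$$
\end{twr}

By the triangle inequality, the linear order cannot be improved. Our proof uses compactness and gives no explicit value of $c_n$.

Section~\ref{sec:ader} collects the facts about Ader decompositions on which all proofs rest, and derives Theorems~\ref{thm:4d} and~\ref{thm:nd}. Theorems~\ref{thm:2d} and~\ref{thm:3d} are proved in Sections~\ref{sec:2d} and~\ref{sec:3d}, respectively.

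We use $\bd$, $\conv$, and $\pos$ for the \cemph{boundary}, the \cemph{convex hull}, and the \cemph{positive hull}, and abbreviate $\pm X=X\cup(-X)$. The \cemph{support function} of $K$ is $h_K(u)=\max_{x\in K}\langle x,u\rangle$.

\section{Ader Decompositions and the Set of Maximizers}
\label{sec:ader}

Our starting point is the following part of \cite[Theorem~1.2]{gk}, stated with normalized weights.

\begin{twr}[Ader decomposition]
\label{thm:ader}
Let $\B^n\subseteq K\subseteq d\B^n$ with $d=\dbm(K,\B^n)$. Then there are inner contact points $z^1,\ldots,z^M\in\bd(K)\cap\bd(\B^n)$, outer contact points $y^1,\ldots,y^N\in\bd(K)\cap\bd(d\B^n)$, and positive weights with $\sum_i\mu_i=\sum_j\lambda_j=1$, such that $M+N\leq\frac{n(n+1)}2+1$ and
\begin{equation}
\label{eq:ader}
A:=\sum_{i=1}^M\mu_iz^i(z^i)^T=\frac1{d^2}\sum_{j=1}^N\lambda_jy^j(y^j)^T.
\end{equation}
\end{twr}

Each contact point is an outer normal of $K$ at that point. In particular $z^i\in K^\circ$, so the \cemph{contact matrix} $G=(\langle z^i,y^j\rangle)_{i,j}$ has entries in $[-1,1]$. Passing from $K$ to $dK^\circ$ interchanges the directions of the inner and the outer contact points. Since $\tr A=1$, we have, as in the proof of \cite[Corollary~2.2]{gk},
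\begin{equation}
\label{eq:trace}
1\geq\sum_{i,j}\mu_i\lambda_jG_{ij}^2=d^2\tr(A^2)\geq\frac{d^2}{\rank A}.
\end{equation}

Call two finite sets $Y\subseteq\bd(\sqrt n\B^n)$ and $Z\subseteq\bd(\B^n)$ an \cemph{extremal pair} if $|\langle z,y\rangle|=1$ for all $y\in Y$, $z\in Z$, and their elements satisfy \eqref{eq:ader} with $d=\sqrt n$ and $A=\frac1nI_n$ for some positive weights. To relate such pairs to maximizers, and for later use, we recall the \cemph{factorization norm} of a real matrix,
$$\gamma_2(G)=\min\Big\{\max_i\|u^i\|\cdot\max_j\|v^j\| : G_{ij}=\langle u^i,v^j\rangle\text{ for all }i,j\Big\},$$
where the vectors lie in any Euclidean space. It is a norm, and it is invariant under permutations and sign changes of rows and of columns. If $\|\cdot\|_*$ denotes the sum of the singular values, then for all probability vectors $\mu,\lambda$,
\begin{equation}
\label{eq:nuclear}
\big\|(\sqrt{\mu_i\lambda_j}\,G_{ij})_{i,j}\big\|_*\leq\gamma_2(G).
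\end{equation}
These facts are standard, see \cite[Section~2]{mnt}. Part (iii) of the next lemma is essentially the equality discussion in the proof of \cite[Corollary~2.2]{gk}.

\begin{lem}
\label{lem:gamma}
Let $K\subseteq\R^n$ be a symmetric convex body and let $G=(\langle z^i,y^j\rangle)_{i,j}$ for some vectors $z^i,y^j\in\R^n$.
\begin{enumerate}[(i)]
\item If all $y^j\in K$ and all $z^i\in K^\circ$, then $\gamma_2(G)\leq\dbm(K,\B^n)$.
\item If $\|z^i\|=1$, $\|y^j\|=d$, and \eqref{eq:ader} holds for some probability vectors $\mu,\lambda$, then $\gamma_2(G)=d$.
\item $K$ is a maximizer if and only if $\conv(\pm Y)\subseteq T(K)\subseteq(\pm Z)^\circ$ for some $T\in GL(n)$ and some extremal pair $(Y,Z)$. One may require $|Y|+|Z|\leq\frac{n(n+1)}2+1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose $T$ with $\B^n\subseteq T(K)\subseteq\dbm(K,\B^n)\B^n$ and use the vectors $T^{-T}z^i$ and $Ty^j$. In (ii), clearly $\gamma_2(G)\leq d$. Let $U$ and $V$ have the columns $\sqrt{\mu_i}z^i$ and $\sqrt{\lambda_j}y^j$. Then $UU^T=A$ and $VV^T=d^2A$, so $U^TVV^TU$ has the same non-zero eigenvalues as $d^2A^2$. Thus $\|U^TV\|_*=d\tr A=d$, and \eqref{eq:nuclear} applies. The condition in (iii) is sufficient by (i) and (ii). It is necessary because for $d=\sqrt n$, \eqref{eq:trace} forces $|G_{ij}|=1$ and $A=\frac1nI_n$.
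\end{proof}

In dimension four, the extremal pairs can be found with Sperner's theorem \cite{sperner}: an antichain of subsets of a $p$-element set has at most $\binom p{\lfloor p/2\rfloor}$ members, with equality only if all members have the same size.

\begin{proof}[Proof of Theorem~\ref{thm:4d}]
The vertices of $\CD$ and the standard basis $e^1,\ldots,e^4$ form an extremal pair. So do $Y=\{\sqrt3e^i\pm e^4 : i\leq3\}$ and $Z=\{\frac1{\sqrt3}(\pm1,\pm1,\pm1,0),e^4\}$. Hence all listed bodies are maximizers. Moreover, the list is closed under polarity. Indeed, $\CD=S(\CC^4)$ for a symmetric Hadamard matrix $S$, so $\CD\subseteq L\subseteq\CP^4$ implies $\CD\subseteq S(L^\circ)\subseteq\CP^4$.

Conversely, let $\conv(\pm Y)\subseteq K\subseteq(\pm Z)^\circ$ for an extremal pair with $|Y|+|Z|\leq11$. After merging weights, neither set contains two parallel vectors. By polarity we may assume $|Z|\leq|Y|$, so that $|Z|\in\{4,5\}$.

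If $|Z|=4$, then $Z$ is an orthonormal basis \cite[Lemma~2.3]{gk}, say the standard one. Splitting each weight $\lambda_j$ equally between $y^j$ and $-y^j$ gives a symmetric probability measure on $\{-1,1\}^4$ with uncorrelated coordinates. Its Walsh coefficients of degrees $1$, $2$, and $3$ vanish, so its density is $1+tx_1x_2x_3x_4$ for some $t$. After a reflection we have $t\geq0$. Then $\pm Y$ contains all vertices of $\CD$, and we are in case (i).

Now let $|Z|=5$. After sign changes, the linear relation among its elements reads $\sum_ic_iz^i=0$ with $c_i\geq0$, and $p\geq3$ of the coefficients are positive. The points of $\pm Y$ yield at least $10$ vectors $\sigma\in\{-1,1\}^5$ with $\sum_ic_i\sigma_i=0$. The number of such vectors is $2^{5-p}|\mathcal A|$, where $\mathcal A$ consists of the subsets of the support of $c$ that carry half of the total weight. This family is an antichain and is closed under complements. For $p=3$ we get $|\mathcal A|\leq2$, and for $p=5$ we get $|\mathcal A|<10$, both of which are too small. Hence $p=4$ and $|\mathcal A|=6$. So $\mathcal A$ consists of all two-element subsets, and we may assume $c=(1,1,1,1,0)$.

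Applying $\frac14I_4=\sum_i\mu_iz^i(z^i)^T$ to a normal of the hyperplane spanned by $z^1,\ldots,z^4$ shows that $z^5$ is such a normal. The set $\{t\in\CP^4:\sum_it_i=0\}$ is an octahedron whose vertices are its six sign vectors. Therefore $(\pm Z)^\circ$ is a prism with the vertices $\pm v^i\pm z^5$, where $v^1,v^2,v^3$ is a basis of the hyperplane, and $Y$ consists of vertices of this prism. Let $\lambda_i^\pm\geq0$ be the weight of the antipodal pair containing $v^i\pm z^5$. Applying \eqref{eq:ader} to $z^5$ gives $\sum_i(\lambda_i^+-\lambda_i^-)v^i=0$, so $\lambda_i^+=\lambda_i^-$. Since $Y$ spans $\R^4$, all six weights are positive. Thus $K$ contains every vertex of the prism and coincides with it.
\end{proof}

The idea behind Theorem~\ref{thm:nd} is to control the contact matrix rather than the contact points. By \eqref{eq:trace}, its relevant entries are within $O(\varepsilon)$ of $\pm1$, and the matrix determines the points up to a linear map.

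\begin{proof}[Proof of Theorem~\ref{thm:nd}]
Suppose that there are bodies $K_l$, $l=1,2,\ldots$, with $d_l:=\dbm(K_l,\B^n)=\sqrt n-\varepsilon_l$ and $\dbm(K_l,L)>1+l\varepsilon_l$ for all maximizers $L$. Then $\varepsilon_l>0$, and $\varepsilon_l\to0$ because all distances are at most $n$. Position each $K_l$ as in Theorem~\ref{thm:ader} and choose an Ader decomposition. Along a subsequence, $M$ and $N$ are constant and all points and weights converge. By \eqref{eq:trace}, the $l$-th decomposition satisfies
$$\sum_{i,j}\mu_i\lambda_j(1-G_{ij}^2)+d_l^2\tr\Big(\big(A-\tfrac1nI_n\big)^2\Big)=1-\frac{d_l^2}n=O(\varepsilon_l).$$
Discard the indices whose weights tend to $0$. Collect the remaining contact points as the columns of matrices $Y_l$ and $Z_l$, with limits $Y$ and $Z$. The displayed identity shows that the columns of $Y$ and $Z$ form an extremal pair and that
\begin{equation}
\label{eq:close}
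Z_l^TY_l=Z^TY+O(\varepsilon_l).
\end{equation}

Let $W$ consist of $n$ linearly independent columns of $Z$, and let $W_l$ consist of the corresponding columns of $Z_l$. Then $T_l:=W^{-T}W_l^T\to I_n$, and the corresponding rows of \eqref{eq:close} give $T_lY_l=Y+O(\varepsilon_l)$. Substituting this into \eqref{eq:close} yields $(Z_l^TT_l^{-1}-Z^T)Y=O(\varepsilon_l)$. As $Y$ has rank $n$, we get $T_l^{-T}Z_l=Z+O(\varepsilon_l)$.

The columns of $T_lY_l$ lie in $K_l':=T_l(K_l)$, and those of $T_l^{-T}Z_l$ lie in its polar. Consequently, the fixed convex bodies $P=\conv(\pm Y)\subseteq Q=(\pm Z)^\circ$ satisfy $P\subseteq t_lK_l'$ and $K_l'\subseteq t_lQ$ with $1\leq t_l=1+O(\varepsilon_l)$. The body $L_l=(t_lK_l')\cap Q$ lies between $P$ and $Q$, so it is a maximizer by Lemma~\ref{lem:gamma}. However, $t_l^{-1}K_l'\subseteq L_l\subseteq t_lK_l'$ gives $\dbm(K_l,L_l)\leq1+O(\varepsilon_l)$, a contradiction for large $l$.
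\end{proof}

\section{The Exact Stability Bound in the Plane}
\label{sec:2d}

This section is devoted to Theorem~\ref{thm:2d}. For the upper bound we test two kinds of parallelograms in $K$. The first has a vertex at an outer contact point, and the second has a side parallel to the tangent at an inner contact point. If the first kind fails, we obtain a supporting line of $K$ that makes the second kind succeed.

We fix $k\geq1$ and write
$$g(x,y)=x+y+\frac xy+\frac yx,\qquad g_0=g(k^2,k)=k^2+2k+\frac1k.$$
Then \eqref{eq:F} becomes $d^2=2-\frac2{k^2+2}$ and $F(d)=1+\frac2{g_0}$.

\begin{lem}
\label{lem:g}
Let $x,y>0$. Then $g(x,y)\geq g_0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $x\geq k^2$ and $y\geq k$,
\item $x+1\geq\frac87(k^2+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $g(\cdot,y)$ increases on $[y,\infty)$, we may replace $x$ by $\min\{x,ky\}\geq k^2$. Then $y+\frac xy\geq2k$ and $\frac yx\geq\frac1k$. (ii) We have $g(x,y)\geq x+2\sqrt{x+1}$, where $x\geq k^2$ and $4(x+1)\geq4k^2+5\geq(2k+\frac1k)^2$.
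\end{proof}

Both directions of the theorem use the following computation. Let $-w,v,v',w$ be consecutive vertices of a symmetric hexagon in counterclockwise order. For the edge vectors $f^1=v+w$, $f^2=v'-v$, $f^3=w-v'$, put
$$a=\det(f^1,f^2),\qquad b=\det(f^2,f^3),\qquad c=\det(f^1,f^3).$$
These numbers are positive, and shifting the labels of the vertices permutes them. For $(\sigma,\tau)\in[0,1]^2\setminus\{(0,0)\}$, consider the parallelogram with the vertices $\pm p,\pm q$, where $p=v-\sigma f^1$ and $q=v+\tau f^2$. From $2v=f^1-f^2-f^3$ we get
$$D:=2\det(p,q)=\tau(a+b)+\sigma(a+c)-2\sigma\tau a>0.$$
The linear functional that equals $1$ on $[p,q]$ is $x\mapsto1+\frac2D\det(x-p,q-x)$, and similarly for $[q,-p]$. Hence the value of the first functional at $v$, and the values of the second at $v'$ and at $w$, are $1+2E_i/D$ for $i=1,2,3$, respectively, where
\begin{equation}
\label{eq:E}
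E_1=\sigma\tau a,\quad E_2=(1-\tau)\big(b+(1-\sigma)a\big),\quad E_3=(1-\sigma)\big(c+(1-\tau)a\big).
\end{equation}
We record two special cases. First,
\begin{equation}
\label{eq:sigma1}
\sigma=1\quad\Longrightarrow\quad D=\frac{b+c}aE_1+\frac{a+c}bE_2\geq g\Big(\frac ca,\frac cb\Big)\min\{E_1,E_2\}.
\end{equation}
Second, if $v=(1,\eta)$, $v'=(\xi,1)$, and $w=(-1,e)$, then $c=(e+\eta)(1+\xi)$ and
\begin{equation}
\label{eq:coord}
\frac ca=m:=\frac{1+\xi}{1-\xi},\qquad\frac cb=\frac{e+\eta}{1-\eta+(1-e)/m}.
\end{equation}

\begin{lem}
\label{lem:lower}
For $d$ and $k$ as in \eqref{eq:F}, we have $\dbm(H_k,\B^2)\geq d$ and $\dbm(H_k,\CP^2)\geq F(d)$.
\end{lem}

\begin{proof}
The matrices $uu^T$ with $u\in\bd(\B^2)$ form a circle. Thus, two inner and two outer directions, all distinct, satisfy \eqref{eq:ader} for some weights if and only if the two corresponding chords cross, that is, the directions alternate. Let $\theta=\arccos\frac1d$. Take unit vectors $z^1,z^2$ with the polar angles $0$ and $\pi-2\theta$, and vectors $y^1,y^2$ of length $d$ with the polar angles $\pi-3\theta$ and $\pi-\theta$. They alternate, and $(\langle z^i,y^j\rangle)_{i,j}$ has the columns $(3-4/d^2,1)$ and $(-1,1)$. These are vertices of $H_k\subseteq\CP^2$, so the first claim follows from Lemma~\ref{lem:gamma}~(i) and~(ii).

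For the second claim, any symmetric parallelogram in $H_k$ can be enlarged to one with vertices on the boundary. If two vertices lie on one edge, we can enlarge it further by moving them to the endpoints. So it suffices to treat the parallelograms described above, for all labelings. By \eqref{eq:coord}, $(a,b,c)$ is proportional to a permutation of $(1,k,k^2)$. We have to show that $\max_iE_i/D\geq1/g_0$.

For fixed $\sigma>0$, the quotients $E_2/D$ and $E_3/D$ are linear fractional in $\tau$, and their values at $\tau=0,1$ show that they are non-increasing. The situation is symmetric under $(\sigma,b)\leftrightarrow(\tau,c)$. If $E_1<\max\{E_2,E_3\}$, we may therefore move $(\sigma,\tau)$ toward $(1,1)$, one coordinate at a time, until equality holds, without increasing $\max_iE_i/D$. Hence we may assume $E_1\geq\max\{E_2,E_3\}$, that is,
$$(\sigma+\tau-1)a\geq\max\{(1-\tau)b,(1-\sigma)c\}.$$
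This describes a convex quadrilateral with the vertices
$$(1,1),\quad\Big(1,\frac b{a+b}\Big),\quad\Big(\frac c{a+c},1\Big),\quad\frac{\big(c(a+b),\,b(a+c)\big)}{ab+bc+ca}.$$
The function $D/E_1=\frac{a+b}{a\sigma}+\frac{a+c}{a\tau}-2$ is convex on it. Let $s=g_0+\frac1k+\frac1{k^2}$ be the sum of the six quotients of two of the numbers $a,b,c$. The values of $D/E_1$ at the four vertices are
$$\frac{b+c}a,\qquad s-\frac{a+b}c,\qquad s-\frac{a+c}b,\qquad s-\frac ab-\frac ac.$$
The first is smaller than the second, and each of the others is at most $s-\frac1k-\frac1{k^2}=g_0$.
\end{proof}

\begin{lem}
\label{lem:upper}
Let $K\subseteq\R^2$ be a symmetric convex body with $d=\dbm(K,\B^2)\in(\frac2{\sqrt3},\sqrt2)$. Then $\dbm(K,\CP^2)\leq F(d)$.
\end{lem}

\begin{proof}
Put $\rho=F(d)$, $r=\frac1\rho$, and $\theta=\arccos\frac1d\in(\frac\pi6,\frac\pi4)$. Since $4<g_0\leq2k^2+2$, we have
$$r>\frac23,\qquad\cos2\theta=\frac1{k^2+1}<\frac12,\qquad2\cos^2\theta\leq\rho.$$
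Call a side of a symmetric parallelogram $P\subseteq K$ \cemph{good} if its outer normal $u$ satisfies $h_K(u)\leq\rho h_P(u)$, and \cemph{bad} otherwise. Assume for a contradiction that every such $P$ has a bad side.

Let $\B^2\subseteq K\subseteq d\B^2$. By \eqref{eq:trace}, the decomposition in Theorem~\ref{thm:ader} has $M=N=2$. As seen in the previous proof, its directions alternate (cf.~also \cite{babev}). So we may assume that $z^1,y^1,z^2,y^2,-z^1$ are in counterclockwise order, with consecutive angles $\alpha_1,\ldots,\alpha_4$ of sum $\pi$. Since $d\cos\alpha_i\leq1$, all $\alpha_i$ lie in $[\theta,\pi-3\theta]\subseteq(0,\frac\pi2)$. Call $\alpha_i$ \cemph{wide} if $d\cos\alpha_i<r$. If the angle between neighboring contact points $y$ (outer) and $z$ (inner) is not wide, then
\begin{equation}
\label{eq:narrow}
h_K(u)\leq\rho\langle y,u\rangle\qquad\text{for all }u\in\pos\{y,z\},
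\end{equation}
because this holds for $u=y$ and $u=z$, and $h_K$ is sublinear.

\medskip
\emph{Step 1: exactly one angle is wide.} Let $P_0=\conv\{\pm y^1,\pm y^2\}$. If no angle is wide, then all sides of $P_0$ are good by \eqref{eq:narrow}. Suppose that two angles are wide. Passing to $dK^\circ$ if necessary, we may assume that each of the two angles $\alpha_4+\alpha_1$ and $\alpha_2+\alpha_3$ subtended by the sides of $P_0$ contains a wide one. Then both lie in $[\theta+\omega,\pi-\theta-\omega]$, where $\omega=\arccos(r\cos\theta)$. In particular $\theta\leq\omega\leq\frac\pi2-\theta$. So $\sin2\omega\geq\sin2\theta$, which means $\sin\omega\geq\rho\sin\theta$, and
$$\cot\frac{\theta+\omega}2=\frac{\cos\theta+\cos\omega}{\sin\theta+\sin\omega}\leq\frac{1+r}{1+\rho}\cot\theta=r\cot\theta.$$
Let $u$ be the unit normal of a side of $P_0$ subtending the angle $2\psi$, so that $h_{P_0}(u)=d\cos\psi$. The angle between $u$ and the inner contact point $z$ beyond this side is at most $\psi-\theta\leq\theta$. As $K\subseteq d\B^2\cap\{\langle\cdot,z\rangle\leq1\}$, we get $h_K(u)\leq d\cos(2\theta-\psi)$. Thus
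$$\frac{h_K(u)}{h_{P_0}(u)}\leq\cos2\theta+\sin2\theta\tan\psi\leq\cos2\theta+r\sin2\theta\cot\theta=2(1+r)\cos^2\theta-1\leq\rho.$$
Again all sides are good, a contradiction. After relabeling and possibly reflecting, $\alpha_1$ is the only wide angle.

\medskip
\emph{Step 2: coordinates and supporting lines.} Let $\hat z$ be $z^1$ rotated clockwise by $\alpha_4-\theta$, and let $\hat y$ be $y^1$ rotated counterclockwise by $\alpha_2-\theta$. From now on, we describe a point $x$ by the coordinates $(\langle x,\hat z\rangle,\langle x,z^2\rangle)$, while inner products and normals keep their Euclidean meaning. We have
$$y^2=(-1,e),\qquad\hat y=(\xi_0,1),\qquad\hat z=(1,-\cos(\alpha_3+\theta)),$$
where $e=d\cos\alpha_3\in[r,1]$, $0<\xi_0=d\cos(\pi-2\theta-\alpha_3)\leq d\cos\alpha_1<1$, and $\cos(\alpha_3+\theta)<\frac12$. By the concavity of the cosine on $[\theta,\pi-3\theta]$,
$$\xi_0+e\geq d(\cos\theta-\cos3\theta)=2-\frac2{k^2+1}.$$
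With $m_0=\frac{1+\xi_0}{1-\xi_0}$, this gives
\begin{equation}
\label{eq:m0}
m_0\geq k^2\qquad\text{and}\qquad1-e\leq\frac{2(m_0-k^2)}{(k^2+1)(m_0+1)}.
\end{equation}

Let $\Gamma$ be the arc of $\bd(K)$ from $z^1$ to $y^1$. Every $x\in\Gamma$ satisfies $0<\langle x,\hat z\rangle\leq\langle x,z^1\rangle\leq1$, so both of its coordinates are at most $1$. Also $(1,1)\notin\Gamma$, since the line $x_2=1$ leaves $d\B^2$ at $\hat y$.

Call a line \cemph{admissible} if it supports $K$ at a point of $\Gamma$ and its outer normal $\nu$ lies in $\pos\{z^1,y^1\}$ but is not parallel to $z^1$. Then $\nu$ is a combination of $\hat z$ and $z^2$ with positive coefficients. So the line passes through points $v=(1,\eta)$ and $v'=(\xi,1)$ with $\xi,\eta<1$, and it meets $\Gamma$ only within $[v,v']$. Neither $\hat z$ nor $\hat y$ lies beyond the line, because $\hat z\in K$ and $\langle\hat y,\nu\rangle\leq\langle y^1,\nu\rangle$. Hence
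\begin{equation}
\label{eq:range}
\xi_0\leq\xi<1\qquad\text{and}\qquad-\tfrac12<\eta<1.
\end{equation}
Moreover,
\begin{equation}
\label{eq:corner}
h_K(u)\leq\langle v,u\rangle\ \text{ on }\pos\{z^1,\nu\},\qquad h_K(u)\leq\langle v',u\rangle\ \text{ on }\pos\{\nu,z^2\}.
\end{equation}
The second inequality holds by sublinearity. For the first, note that $u\in\pos\{\hat z,\nu\}$ and that $h_K(u)$ is attained on $\Gamma$, where $x_1\leq1$.

\medskip
\emph{Step 3: parallelograms with the vertex $y^2$.} For $q\in\Gamma$, consider $\conv\{\pm y^2,\pm q\}$. The outer normal of a chord of $K$ lies between outer normals of $K$ at its endpoints. Thus, by \eqref{eq:narrow}, the side $[-y^2,q]$ is good for $q=z^1$, and the side $[q,y^2]$ is good for $q=y^1$. Being good is a closed condition on $q$, and the two sides are never both good. Since $\Gamma$ is connected, both are bad for some $q$, which is not an endpoint of $\Gamma$.

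Let $\ell$ support $K$ at this $q$, with outer normal $\nu\in\pos\{z^1,y^1\}$. By \eqref{eq:narrow}, the normals of the two bad sides are not in $\pos\{-y^2,z^1\}$ and $\pos\{z^2,y^2\}$, respectively. So $\ell$ is admissible, and these normals lie in $\pos\{z^1,\nu\}$ and $\pos\{\nu,z^2\}$. Let $v=(1,\eta)$ and $v'=(\xi,1)$ belong to $\ell$. We apply \eqref{eq:E} with $w=y^2$ and $\sigma=1$, noting that $a,b,c>0$ by \eqref{eq:coord} and \eqref{eq:range}. As both sides are bad, \eqref{eq:corner} gives $E_1,E_2>D/g_0$. Hence $g(\frac ca,\frac cb)<g_0$ by \eqref{eq:sigma1}.

Here $\frac ca=m\geq m_0\geq k^2$. So Lemma~\ref{lem:g} yields $m+1<\frac87(m_0+1)$ and $\frac cb<k$. By \eqref{eq:coord}, \eqref{eq:m0}, and $(m_0+k)^2\leq(m_0^2+1)(k^2+1)\leq m_0(m_0+1)(k^2+1)$, the inequality $\frac cb<k$ implies
$$(k+1)\eta<k-1+(1-e)\frac{m_0+k}{m_0}\leq k-1+\frac{2(m_0-k^2)}{m_0+k}=(k+1)\frac{m_0-k}{m_0+k}.$$
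In summary, the admissible line $\ell$ satisfies
\begin{equation}
\label{eq:line}
1-\xi>\frac78(1-\xi_0)\qquad\text{and}\qquad\frac{1+\eta}{1-\eta}<\frac{m_0}k.
\end{equation}

\medskip
\emph{Step 4: a parallelogram with the normal $z^2$.} The second coordinates of $z^1$ and $y^1$ are $\cos(\alpha_1+\alpha_2)<\frac12$ and $d\cos\alpha_2\geq r$. So $\Gamma$ contains a point $q^*=(1-\delta,r)$ with $0\leq\delta<1$. The point $p^*=(1,-r)$ lies on $[-y^2,\hat z]\subseteq K$. The sides of $\conv\{\pm p^*,\pm q^*\}$ with the normals $\pm z^2$ are good, so $[p^*,q^*]$ is bad. Its normal is $u=2r\hat z+\delta z^2$, and badness means
\begin{equation}
\label{eq:bad}
h_K(u)>2-\delta.
\end{equation}
We have $u\notin\pos\{\hat z,z^1\}$, as otherwise \eqref{eq:narrow} would give $h_K(u)\leq\rho(2r-\delta e)\leq2-\delta$. In particular $\delta>0$. Let $\ell^*$ support $K$ at $q^*$ with a normal $\nu^*\in\pos\{z^1,y^1\}$. Since $p^*\in K$, we have $u\in\pos\{\hat z,\nu^*\}$. Therefore $u\in\pos\{z^1,\nu^*\}$, and $\ell^*$ is admissible. Let $\xi^*$ and $\eta^*<r$ be its parameters, and put $t=\min\{\eta,\eta^*\}$. From $q^*\in\ell^*$ and \eqref{eq:range} we obtain
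\begin{equation}
\label{eq:delta}
\delta=(1-\xi^*)\frac{r-\eta^*}{1-\eta^*}\leq(1-\xi_0)\frac{r-t}{1-t}.
\end{equation}

We claim that $h_K(u)\leq2r+\delta t$. If $t=\eta^*$, this is \eqref{eq:corner} for $\ell^*$. If $t=\eta$, then $\frac{r-\eta}{2r}\leq\frac78$ together with \eqref{eq:delta} and \eqref{eq:line} gives $\frac\delta{2r}<\frac{1-\xi}{1-\eta}$. As $\nu$ is a positive multiple of $(1-\eta)\hat z+(1-\xi)z^2$, it follows that $u\in\pos\{z^1,\nu\}$, and the claim is \eqref{eq:corner} for $\ell$.

Let $\beta=\frac{1+t}{1-t}$, so that $0<\beta<m_0/k$ by \eqref{eq:line}. The claim, \eqref{eq:bad}, and \eqref{eq:delta} show that
$$1-r<\frac{\delta(1+t)}2\leq\frac{\beta(r-t)}{m_0+1}=\frac\beta{m_0+1}\Big(\frac2{\beta+1}-(1-r)\Big).$$
Since $1-r=\frac2{g_0+2}$, this rearranges to
$$g_0>m_0+\frac{m_0}\beta+\beta+\frac1\beta=g\Big(m_0,\frac{m_0}\beta\Big),$$
which contradicts Lemma~\ref{lem:g}~(i).
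\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2d}]
The inequality $\dbm(K,\CP^2)\leq F(\dbm(K,\B^2))$ follows from Lemma~\ref{lem:upper}, the general bound $\frac32$, and the uniqueness of the planar maximizer. As $F$ is non-increasing, the maximum in question is at most $F(d)$. By Lemma~\ref{lem:lower}, this value is attained by $H_k$, by $H_1$ if $d\leq\frac2{\sqrt3}$, and by $\CP^2$ if $d=\sqrt2$. Finally, for all $d\in[1,\sqrt2)$ we have
$$F(d)-1<2-d^2<2\sqrt2(\sqrt2-d).$$
For $d\geq\frac2{\sqrt3}$, the first inequality reads $\frac2{g_0}<\frac2{k^2+2}$. In both inequalities the quotient of the two sides tends to $1$ as $d\to\sqrt2$, so $2\sqrt2$ is the best constant.
\end{proof}

The covering problem discussed after \cite[Corollary~3.3]{gk} now reduces to an equation in one variable.

\begin{cor}
\label{cor:cover}
Let $d_*=1.2715\ldots$ be the unique solution of $F(d)=d$. Then
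$$\max_{K\subseteq\R^2}\min\{\dbm(K,\B^2),\dbm(K,\CP^2)\}=d_*.$$
\end{cor}

\begin{proof}
If $\dbm(K,\B^2)\geq d_*$, then $\dbm(K,\CP^2)\leq F(d_*)=d_*$. For the hexagon $H_k$ belonging to $d_*$, where $k=1.794\ldots$, both distances are at least $d_*$.
\end{proof}

\section{Stability of the Cube and the Cross-Polytope in Dimension Three}
\label{sec:3d}

It was suggested in \cite[Section~3]{gk} that Ader decompositions could lead to stability in $\R^3$. We carry this out by applying the convexity of $\gamma_2$ to the contact matrix. Let $S$ be the $3\times4$ matrix with the columns
$$s^1=(1,1,1),\quad s^2=(-1,1,1),\quad s^3=(1,-1,1),\quad s^4=(1,1,-1),$$
and let $\phi(t)=\sqrt{(25-t^2)/(9-t^2)}$. On $[0,1]$, this function increases from $\frac53$ to $\sqrt3$.

\begin{lem}
\label{lem:3x4}
Let $G$ be a $3\times4$ matrix with entries in $[-1,1]$ and $\gamma_2(G)=\phi(a)$ for some $a\in(0,1]$. Then, after permuting the columns of $G$ and changing their signs,
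$$\sum_{i,j}|G_{ij}-S_{ij}|\leq1-a.$$
\end{lem}

\begin{proof}
Write $p=\frac{x_2+x_3}2$ and $q=\frac{x_2-x_3}2$. For $t\in[0,1]$, the ellipsoid
$$\mathcal E_t=\{x\in\R^3 : (2x_1+(1-t)p)^2+(9-t^2)p^2+2(3+t)q^2\leq2(5+t)\}$$
contains $(t,1,1)$, $s^2$, $s^3$, and $s^4$. By the Cauchy-Schwarz inequality, its points satisfy
$$x_1^2\leq2(5+t)\Big(\frac14+\frac{(1-t)^2}{4(9-t^2)}\Big),\qquad x_2^2,\,x_3^2\leq2(5+t)\Big(\frac1{9-t^2}+\frac1{2(3+t)}\Big),$$
and both right-hand sides equal $\phi(t)^2$. By Lemma~\ref{lem:gamma}~(i) for $K=\mathcal E_t$, every matrix with columns in $\mathcal E_t$ has $\gamma_2\leq\phi(t)$.

The ellipsoid $\mathcal E_0=\{2\|x\|^2+x_1x_2+x_1x_3+x_2x_3\leq5\}$ is invariant under permutations of the coordinates. It therefore contains all vertices of the polytope $\{x\in\CP^3:|\langle x,s^1\rangle|\leq2\}$. Using sign changes of rows, we conclude the following. If a matrix with columns in $\CP^3$ has $\gamma_2>\frac53$, then for each $j$ some column $x$ satisfies $|\langle x,s^j\rangle|>2$. Such a column has no zero entry and has the signs of $s^j$ or of $-s^j$.

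We may thus assume that $G_{ij}=(1-\delta_{ij})S_{ij}$ with $\delta\in[0,1]^{12}$. Put $\Delta=\sum_{i,j}\delta_{ij}$, and regard $\gamma_2$ as a convex function of $\delta$. The vertices of the polytope $\{\delta\in[0,1]^{12}:\Delta\geq1\}$ are the non-zero $0/1$ vectors, and at each of them $\gamma_2\leq\frac53$ by the previous paragraph. Hence $\Delta<1$. Now $\delta$ is a convex combination of the twelve vectors with one entry $\Delta$ and all other entries $0$. Up to permutations and sign changes, each of the corresponding matrices has the columns $(1-\Delta,1,1),s^2,s^3,s^4$. So $\phi(a)\leq\phi(1-\Delta)$, that is, $\Delta\leq1-a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Let $d>\frac53$, so that $d=\phi(a)$ with $a=\sqrt{(9d^2-25)/(d^2-1)}$. In Theorem~\ref{thm:ader} we have $M+N\leq7$, and $\rank A=3$ by \eqref{eq:trace}. The assertion is invariant under polarity, so we may assume $M=3$. Repeating a point if necessary, we take $N=4$. The map $x\mapsto(\langle x,z^i\rangle)_{i\leq3}$ sends $K$ to a body $K'\subseteq\CP^3$ that contains the columns of the contact matrix. By Lemmas~\ref{lem:gamma}~(ii) and~\ref{lem:3x4}, $K'$ contains points at $\ell_1$-distance $\Delta_j$ from $s^j$, where $\Delta:=\sum_j\Delta_j\leq1-a$.

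We show that $\|u\|_1\leq(1+\Delta)h_{K'}(u)$ for all $u\in\R^3$. By the symmetries of the cube, it suffices to consider $u_1\geq u_2\geq u_3\geq0$. Testing with the point near $s^1$, and with the midpoint of the points near $s^3$ and $s^4$, gives
$$h_{K'}(u)\geq\|u\|_1-\Delta_1u_1\qquad\text{and}\qquad h_{K'}(u)\geq\Big(1-\frac{\Delta-\Delta_1}2\Big)u_1.$$
The second inequality implies $\Delta h_{K'}(u)\geq\Delta_1u_1$, and we add this to the first. Thus $\dbm(K,\CP^3)\leq1+\Delta\leq2-a$. Moreover,
$$1-a=\frac{8(3-d^2)}{(1+a)(d^2-1)},$$
which is $4\sqrt3\,\varepsilon+O(\varepsilon^2)$ and at most $9\sqrt3\,\varepsilon$. If instead $d\leq\frac53$, then $\dbm(K,\CP^3)\leq\sqrt3d\leq\frac5{\sqrt3}<1+29(\sqrt3-\frac53)\leq1+29\varepsilon$.

To see that $4\sqrt3$ is optimal, let $t\to0^+$ and consider
$$K_t=\{x\in\CP^3:|x_1+tx_2+tx_3|\leq1+2t-t^2\}\supseteq(1-t^2)\CP^3.$$
This body contains the columns $(1-t^2,1,1),s^2,s^3,s^4$ of a matrix $G$. As $SS^T=4I_3$, Lemma~\ref{lem:gamma}~(i) and \eqref{eq:nuclear} give
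$$\dbm(K_t,\B^3)\geq\frac{\|G\|_*}{\sqrt{12}}\geq\frac{\tr(GS^T)}{2\sqrt{12}}=\sqrt3-\frac{t^2}{4\sqrt3}.$$
Since $\dbm(K_t,\CC^3)$ stays away from $1$, it remains to show that $\rho:=\dbm(K_t,\CP^3)\geq1+t^2-O(t^3)$.

Let $T(\CP^3)\subseteq K_t\subseteq\rho T(\CP^3)$. We have $\rho\leq(1-t^2)^{-1}$, so the rows of $T$ and of $T^{-1}$ have $\ell_1$-norms at most $1$ and $1+O(t^2)$, respectively. All accumulation points of $T$ are thus symmetries of $\CP^3$, and after composing with symmetries we may assume $T=I_3+X$ with $X\to0$. The bounds on the rows give $\sum_{j\neq i}|X_{ij}|\leq-X_{ii}\leq O(t^2+\|X\|^2)$, whence $X=O(t^2)$. The point $v=Ts^1=s^1+O(t^2)$ lies in $K_t$, so $v_1\leq1-t^2+O(t^3)$. The point $w=(1,1-t,1)$ also lies in $K_t$, and $w-v=O(t)$. Therefore
$$\rho\geq(T^{-1}w)_1=1+\big(T^{-1}(w-v)\big)_1=2-v_1+O(t^3)\geq1+t^2-O(t^3),$$
as required.
\end{proof}

In contrast to the plane, the best linear constant in $\R^3$ is not determined by the bodies near the maximizers. The following example shows this. It reduces a lower bound to the plane by a projection, an idea used in \cite{kobosvarivoda,gk3}.

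\begin{exam}
\label{ex:selfpolar}
Let $L=\{x\in\R^3:|x_1|+\frac12|x_2|\leq1,\ |x_2|+|x_3|\leq1\}$. Its vertices are $w^{1,2}=(\frac12,\pm1,0)$, $w^{3,4}=(1,0,\pm1)$, and their negatives. Interchanging $x_1$ and $x_2$ maps $L$ to $L^\circ$. Evaluating the functionals $x_1-\frac12x_2$ and $x_2\pm x_3$ at $-w^2,w^4,w^3$ gives the matrix with the columns $s^2,s^3,s^4$. Its singular values are $1,2,2$, so $\dbm(L,\B^3)\geq\frac53$ by Lemma~\ref{lem:gamma}~(i) and \eqref{eq:nuclear}. We claim that
$$\dbm(L,\CP^3)=\dbm(L,\CC^3)\geq\frac32,$$
which exceeds $1+4\sqrt3(\sqrt3-\frac53)\approx1.453$.

Suppose that $C=\conv\{\pm v^1,\pm v^2,\pm v^3\}\subseteq L\subseteq\rho C$ with $\rho<\frac32$. Let $\varphi_1,\varphi_2,\varphi_3$ be the basis dual to $v^1,v^2,v^3$, so that $\sum_i|\varphi_i|\leq\rho$ on $L$. For each $i$ there is an index $j(i)$ with $|\varphi_i(w^{j(i)})|\geq1$, and these indices are distinct. With $(c_1,\ldots,c_4)=(2,2,1,1)$, the relation $2w^1+2w^2=w^3+w^4$ yields $\sum_jc_j|\varphi_i(w^j)|\geq2c_{j(i)}$. Summing over $i$ gives $\sum_ic_{j(i)}\leq3\rho<5$. So both $3$ and $4$ occur among the $j(i)$, and we may assume $\varphi_2(w^3),\varphi_3(w^4)\geq1$.

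Each of the functionals $f=x_3\pm x_2$ has norm $1$ and equals $1$ at $w^3$. Hence $1\leq\varphi_2(w^3)f(v^2)+\rho-\varphi_2(w^3)$, which gives $\frac12<f(v^2)\leq1$. Thus $v^2_3>\frac12$ and $|v^2_2|<\frac14$. In the same way, $v^3_3<-\frac12$ and $|v^3_2|<\frac14$.

Project along $v^2-v^3$ onto the plane $x_3=0$, which meets $L$ in an affine-regular hexagon $H$. The common image $w$ of $v^2$ and $v^3$ lies in $H$ and has $|w_2|<\frac14$. The image $v$ of $v^1$ has $|v_2|\leq|v^1_2|+|v^1_3|\leq1$. Also $H\subseteq\rho\conv\{\pm v,\pm w\}$. After sign changes and a reflection, $w_1,v_2\in[0,1]$ and $v_1\leq0$. For $h=(\frac12,1)\in H$ we have $|\det(h,v)|+|\det(w,h)|\leq\rho|\det(w,v)|$, and so
$$\frac{v_2}2+|v_1|+w_1-\frac18\leq\frac32\Big(w_1v_2+\frac{|v_1|}4\Big).$$
As $\frac32w_1v_2\leq w_1+\frac12v_2$, we get $|v_1|\leq\frac15$, and therefore $v\in H$. This contradicts $\dbm(H,\CP^2)=\frac32$.
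\end{exam}

Thus the smallest admissible constants in Theorem~\ref{thm:nd} satisfy $c_2=2\sqrt2$ and $\frac34(5+3\sqrt3)\leq c_3\leq29$. We do not know the exact value of $c_3$, nor how $c_n$ grows with the dimension.

\end{document}
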